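# Sequential Channel Synthesis over Networks: A Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Anantharam determined how closely two terminals can imitate a memoryless channel when they must act without delay. For three terminals they left a gap between their bounds. We study the problem on an arbitrary noiseless network, in which each message and each source of shared randomness is seen by a specified group of nodes. If any two groups are nested or disjoint, we give a single-letter formula for the optimal divergence under their support assumption, for any number of nodes and any pattern of interaction. This settles their broadcast problem. For every other family of groups, we show that the optimal divergence is uncomputable, even to within a constant factor. In particular, no such formula exists for the three-node cascade. The second result is proved by a coupling method that extracts a finite action of a free group from any good code.

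## I. Introduction

Wyner [1] asked how much shared randomness two separated agents need in order to imitate a pair of correlated memoryless sources. Cuff, Permuter and Cover [2] posed the analogous question for networks whose nodes can also communicate. It matters in distributed control and in team games, where agents must correlate their actions and yet remain unpredictable [3]. With block codes the two-node problem is solved: Cuff [4] found the rate region for approximate synthesis of a channel, and Yu [5] recently gave a single-letter region for exact synthesis. For three or more nodes, the known results concern particular configurations, such as line networks [6], [7], the secure cascade [8], and randomness shared by subsets of nodes [9], [10]. In several of these the bounds do not meet.

A controller or a player cannot wait for the end of a block. In the *sequential channel synthesis* problem of Yu and Anantharam [11], each output symbol is due before the next source symbol arrives, and performance is measured by the Kullback–Leibler divergence per symbol from the target. They found single-letter formulas for two nodes, with one-way or two-way communication. For a three-node broadcast network they obtained a lower and an upper bound. This leaves two questions: what is the answer in the broadcast case, and for which networks is there such a formula at all?

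This paper answers the first question, and answers the second in terms of who shares information with whom. Call a set of nodes a *group* if it is the audience of a message or of a source of shared randomness.

- If any two groups are nested or disjoint, the optimal divergence has a single-letter formula with one entropy constraint per group (Theorem 1). It follows that the broadcast lower bound of [11] is tight (Theorem 2).
- For every other family of groups, no algorithm approximates the optimal divergence, even up to constant multiplicative and additive errors (Theorems 3 and 4). Three nodes, two noiseless one-way links, a memoryless source and a strictly positive target channel suffice.

Theorem 1 extends the entropy balance and the recycling of randomness used in [11]. A balance of the same kind, for a single shared history, appears earlier in the work of Gossner and Tomala on repeated games [12], [13]. Theorem 3 is a reduction from the subgroup tests of Bowen, Chapman, Lubotzky and Vidick [14], whose undecidability [15] builds on MIP\*=RE [16]. Earlier undecidability results in information theory include those for network coding and conditional independence with an unbounded number of variables [17], [18], and for channels with memory [19]. Here the network is fixed and only the codes have memory. The dichotomy resembles the one for distributed synthesis from logical specifications [20], [21], although the problems and the proofs are different.

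### A. Problem Formulation

Fix a set of nodes $[m]=\{1,\dots,m\}$ and a family $\mathcal F$ of *groups*, which are subsets of $[m]$ with at least two elements. All alphabets are finite. An *instance* on $\mathcal F$ consists of the following.

- An i.i.d. source with law $\pi_X$. Each source symbol has $m$ components, and node $i$ observes the $i$-th.
- For each group $e$, an i.i.d. *key* sequence with law $P_{W_e}$, observed by the members of $e$. The source and the key sequences are mutually independent.
- A finite schedule of rounds, repeated at every epoch. In each round, specified nodes send symbols from specified alphabets to specified groups containing them. We write $B_e$ for the tuple of symbols sent to $e$ during an epoch, and $B=(B_e)_{e\in\mathcal F}$.
- A target channel $\pi_{Y|X}$, whose output also has $m$ components.

We require every group to be in use: either $H(W_e)>0$, or $B_e$ has at least two possible values.

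At epoch $t$, the nodes observe their components of $X_t$ and their keys $W_{e,t}$. They then run the schedule, and each node produces its component of $Y_t$. In a *code*, every action of a node may depend on everything that node has seen so far and on unlimited private randomness. The quantity of interest is

$$
\Gamma:=\lim_{n\to\infty}\frac1n\inf_{\text{codes}}D\big(P_{Y^n|X^n}\,\|\,\pi^n_{Y|X}\,|\,\pi_X^n\big). \tag{1}
$$

Throughout, we make the support assumption of [11], which holds for every strictly positive target.

**Assumption 1.** Some $y^*$ satisfies $\pi_{Y|X}(y^*|x)>0$ whenever $\pi_X(x)>0$.

The infima in (1) are then finite and subadditive in $n$. Hence the limit exists and equals the infimum over $n$.

A *rule* for node $i$ is a deterministic plan for one epoch. It gives the symbols sent by $i$, and the output of $i$, as functions of its current source component and of the symbols it has heard earlier in that epoch. There are finitely many rules. A profile of rules $(s_i)$ and a source symbol $x$ determine a pair $(b,y)$. This pair occurs exactly when each node, on hearing the symbols listed in $b$, does what $(b,y)$ says. Its indicator therefore has the product form familiar from communication complexity:

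$$
\prod_{i=1}^m\psi_i\big(s_i,(b_e)_{e\ni i},x,y\big). \tag{2}
$$

### B. Notation

Logarithms are to base 2. We write $Z^t=(Z_1,\dots,Z_t)$, $z^+=\max\{z,0\}$, and $D(P_{Y|X}\|Q_{Y|X}|P_X)=D(P_XP_{Y|X}\|P_XQ_{Y|X})$. For variables indexed by groups, we put

$$
Z_{>e}=(Z_f:f\supsetneq e),\qquad Z_{\ge e}=(Z_f:f\supseteq e),\qquad Z_{\ni i}=(Z_f:f\ni i).
$$

Two sequences of distributions are *close* if their total variation distance tends to zero. An instance is *rational* if all the probabilities defining it are rational.

## II. The Laminar Case

The family $\mathcal F$ is *laminar* if any two of its groups are nested or disjoint. For such a family, consider joint distributions

$$
\pi_X\,P_V\prod_{e\in\mathcal F}P_{U_e|U_{>e}V}\prod_{i=1}^m P_{S_i|U_{\ni i}V}, \tag{3}
$$

where $V$ and the $U_e$ are finite auxiliary variables and $S_i$ is a rule for node $i$. Let $(B,Y)$ be the result of running these rules on $X$. Define

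$$
\Delta:=\inf D\big(P_{Y|XV}\,\|\,\pi_{Y|X}\,|\,\pi_XP_V\big), \tag{4}
$$

where the infimum is over the distributions (3) that satisfy

$$
H(U_e|U_{>e}V)\le H(W_e)+H(U_eB_e\,|\,U_{>e}B_{>e}XYV)\qquad\text{for all }e\in\mathcal F. \tag{5}
$$

Constant auxiliaries and the constant output $y^*$ show that $\Delta<\infty$. Laminarity enters through the next lemma.

**Lemma 1.** *Let $\mathcal F$ be laminar, and let $(V,(Z_e),(S_i))$ have a probability mass function of the form*

$$
\phi(v)\prod_e\phi_e(z_{\ge e},v)\prod_i\phi_i(s_i,z_{\ni i},v).
$$

*Say that $Z_f$ for $f\subseteq e$, and $S_i$ for $i\in e$, lie inside $e$. Given $(Z_{>e},V)$, the variables inside $e$ are independent of all the others. Moreover, the joint law equals $P_V\prod_eP_{Z_e|Z_{>e}V}\prod_iP_{S_i|Z_{\ni i}V}$.*

*Proof.* Every group that meets $e$ is contained in $e$ or contains $e$. So a factor that involves a variable inside $e$ involves only such variables and $(z_{>e},v)$. This proves the conditional independence. Similarly, $S_i$ is independent of the other variables given $(Z_{\ni i},V)$. Now apply the chain rule, taking first $V$, then the groups in order of nonincreasing size, and then the nodes. ∎

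The lemma applies to (3) with $Z_e=U_e$. By (2), it also applies with $Z_e=(U_e,B_e)$ and with $(V,X,Y)$ in place of $V$.

Our first main result is proved in Appendix A.

**Theorem 1.** *If $\mathcal F$ is laminar, then $\Gamma=\Delta$. The infimum in (4) is attained with $|\mathcal V|\le|\mathcal F|+2$ and $|\mathcal U_e|\le|\mathcal B||\mathcal X||\mathcal Y|+|\mathcal F|$.*

*Remark 1.* Consider an observer who sees the sources, the outputs, and the histories of all groups strictly containing $e$. Constraint (5) says that this observer's uncertainty about the history of $e$ does not decrease on average. With a single group, Theorem 1 gives the point-to-point formula of [11]. It also gives the interactive formula there, with each output allowed to depend on the local source symbol.

## III. The Broadcast Case

In the broadcast problem of [11], Alice observes $X$ and sends a symbol $B$, with $|\mathcal B|\ge2$, to both Bob and Charles. All three share a key $W$, and Alice and Bob share a further key $\hat W$. In this section $Y$ denotes the output of Bob and $Z$ that of Charles. The next theorem shows that the lower bound in [11, Theorem 3] is the exact answer.

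**Theorem 2.** *For the broadcast problem,*

$$
\Gamma=\min D\big(P_{YZ|XV}\,\|\,\pi_{YZ|X}\,|\,\pi_XP_V\big),
$$

*where the minimum is over distributions $\pi_XP_{U\hat UV}P_{B|XU\hat UV}P_{Y|BU\hat UV}P_{Z|BUV}$ such that*

$$
\begin{aligned}
H(U|V)&\le H(W)+H(BU|XYZV),\\
H(U\hat U|V)&\le H(W)+H(\hat W)+H(BU\hat U|XYZV).
\end{aligned} \tag{6}
$$

*Proof.* The two groups are nested, and random rules induce exactly the kernels displayed. Put

$$
\begin{aligned}
s_1&=H(W)+H(BU|XYZV)-H(U|V),\\
s_2&=H(\hat W)+H(\hat U|BUXYZV)-H(\hat U|UV).
\end{aligned}
$$

The constraints (5) are $s_1\ge0$ and $s_2\ge0$, whereas (6) says $s_1\ge0$ and $s_1+s_2\ge0$. So (5) implies (6).

Suppose that (6) holds and $s_2<0$. Replace $U$ by $(U,\hat U)$ and $\hat U$ by a constant. This preserves the objective and $s_1+s_2$, and it changes $s_2$ to $H(\hat W)\ge0$. Time-sharing between the old and new distributions, recorded in $V$, can therefore make $s_2=0$. Then $s_1\ge0$ as well, so (5) holds with the same objective.

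If $H(\hat W)=0$, the smaller group is absent, and the same replacement shows that a constant $\hat U$ is optimal in (6). In both cases the result follows from Theorem 1. ∎

## IV. The Non-laminar Case

If $\mathcal F$ is not laminar, it contains groups $e,f$ and three nodes

$$
\text{Alice}\in e\setminus f,\qquad \text{Bob}\in e\cap f,\qquad \text{Charles}\in f\setminus e.
$$

A *cascade instance* has two rounds: Alice sends a symbol to $e$, and then Bob sends a symbol to $f$. The other nodes have constant sources and outputs. To keep every group in use, we give each group a fair bit as its key. For the three-node family $\{\{1,2\},\{2,3\}\}$ the keys may be omitted, with no change in the proof.

Our second main result is proved in Appendix B.

**Theorem 3.** *Let $\mathcal F$ be non-laminar. From a Turing machine $\mathsf M$ one can compute an integer $c_{\mathsf M}$, and from $\mathsf M$ and an integer $L\ge3$ one can compute a rational cascade instance with strictly positive target channel, whose value $\Gamma_L$ has the following properties.*

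1. *If $\mathsf M$ halts, then $\Gamma_L\le c_{\mathsf M}$ for all $L$.*
2. *If $\mathsf M$ does not halt, then $\liminf_{L\to\infty}\Gamma_L/L>0$.*

Theorems 1 and 3 together classify all families of groups.

**Theorem 4.** *For a fixed family $\mathcal F$, the following are equivalent.*

1. *$\mathcal F$ is laminar.*
2. *Some algorithm computes $\Gamma$ to any given precision for every rational instance on $\mathcal F$.*
3. *For some $\gamma\ge1$, some algorithm outputs a rational number in $[\Gamma/\gamma-\gamma,\ \gamma\Gamma+\gamma]$ for every rational instance on $\mathcal F$.*

*Proof.* Assume 1). Enumerating codes with rational probabilities gives upper bounds that converge to $\Gamma$. For lower bounds, use Theorem 1, and treat the zeros of the target as the additional constraint $\Pr\{\pi_{Y|X}(Y|X)=0\}=0$. The objective and the constraints are then computable continuous functions on an explicit product of simplices. For rational $r<\Delta$, take the maximum of the constraint violations and of the objective minus $r$. This function is everywhere positive, and by compactness a finite grid search certifies that. Hence 2) holds.

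Clearly 2) implies 3). Finally, suppose that 3) holds for a non-laminar family, with $\gamma$ an integer. By Theorem 3, $\mathsf M$ fails to halt if and only if the algorithm's output exceeds $\gamma c_{\mathsf M}+\gamma$ for some $L$. The non-halting machines would then be recursively enumerable, which is false. ∎

*Remark 2.* The last argument also rules out any computable sequence of lower bounds converging to $\Gamma$ on all cascade instances. So the cascade has no formula of the type (4)–(5) with computable cardinality bounds, even on blocks of computable length. By contrast, if Alice overhears Bob's symbol, the groups become nested and Theorem 1 applies.

*Remark 3.* Theorem 4 classifies families of groups. A particular schedule or placement of sources on a non-laminar family may still be tractable. The theorem also leaves open whether the single question "$\Gamma=0$" is decidable.

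## Appendix A: Proof of Theorem 1

### A. Cardinality Bounds

Put $h_e=H(B_{\ge e}XY|U_{\ge e}V)$ and $h_0=H(XY|V)$. Let $p(e)$ be the smallest group strictly containing $e$, or $0$ if there is none. By the chain rule, (5) is equivalent to

$$
h_{p(e)}\le h_e+H(W_e).
$$

The objective and these $|\mathcal F|$ constraints are linear in $P_V$. Carathéodory's theorem gives the bound on $|\mathcal V|$.

Next, treat the groups in order of nonincreasing size. Fix $e$ and $(u_{>e},v)$, and vary $P_{U_e|u_{>e},v}$ within its support, leaving all other kernels unchanged. The law of $(B_{>e},X,Y)$ given $(u_{>e},v)$ is linear in this distribution. So is the contribution of $(u_{>e},v)$ to $h_f$, for each $f\subseteq e$. All of these can be preserved with at most $|\mathcal B||\mathcal X||\mathcal Y|+|\mathcal F|$ support points.

Given $(U_{>e},B_{>e},X,Y,V)$, the law of the variables not inside $e$ is proportional to factors of (2)–(3) that have not been altered. Hence the objective and all the remaining $h_f$ are preserved too. Finally, the support can be relabeled separately for each $(u_{>e},v)$, because every kernel that has $u_e$ as an argument also has $(u_{>e},v)$ as arguments.

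The infimum is now attained, by compactness and lower semicontinuity.

### B. Achievability

Fix a minimizer in (4), and let

$$
I_e=I(U_e;B_{>e}XY|U_{>e}V).
$$

Constraint (5) can be rewritten as

$$
I_e\le H(W_e)+H(B_e|U_{\ge e}B_{>e}XYV). \tag{7}
$$

Fix $\epsilon>0$. We first describe a block of $N$ epochs, at the start of which each group $e$ holds a *seed* $M_e$ of $\lceil N(I_e+\epsilon)\rceil$ bits.

The random codebook $\mathsf C$ has three parts.

- An i.i.d. sequence $V^N$ with law $P_V$.
- For each $e$ and each value $m_{\ge e}$ of the seeds, a word $U_e^N(m_{\ge e})$. Larger groups are treated first. The words are drawn conditionally independently from $P^N_{U_e|U_{>e}V}$, given $V^N$ and the words selected by $m_{>e}$.
- For each $e$, an independent uniformly random map from the values of $(B_e^N,W_e^N)$ to strings of $\lfloor N(I_e-\epsilon)^+\rfloor$ bits.

Node $i$ knows all the seeds needed to find $U^N_{\ni i}$. At each epoch it privately draws a rule from $P_{S_i|U_{\ni i}V}$, evaluated at the current letters, and follows that rule. At the end of the block, group $e$ applies its random map to $(B_e^N,W_e^N)$ and obtains $M'_e$.

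**Lemma 2.** *Suppose that the seeds are uniform and independent of each other and of $\mathsf C$. As $N\to\infty$, the law of $(\mathsf C,X^N,Y^N,(M'_e))$ is close to $P_{\mathsf C}\,P^N_{XY|V}\times\mathrm{Unif}$.*

The proof is in Appendix A-D.

The full code has an idle phase followed by $K$ blocks with independent codebooks. In the idle phase the nodes output $y^*$ and send independent uniform symbols. Every group is in use, so $O(N+\epsilon KN)$ idle epochs let each group extract a first seed and a reserve of $\lceil3\epsilon KN\rceil$ bits. These bits are jointly close to uniform, and they are independent of the sources and outputs so far. After each block, group $e$ forms its next seed by appending at most $3\epsilon N$ reserve bits to $M'_e$.

Let $N\to\infty$ with $K$ fixed. Applying Lemma 2 $K$ times shows that the codebooks, sources and outputs of the blocks are jointly close to $K$ independent copies of $P_{\mathsf C}P^N_{XY|V}$.

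Averaged over the codebooks, the divergence of the code is

$$
\mathbb E\sum_t\log\frac1{\pi_{Y|X}(Y_t|X_t)}-H(Y^n|X^n,\text{codebooks}). \tag{8}
$$

Whatever the seeds are, every letter used in a block lies in the support of (3). Since $\Delta<\infty$, the logarithms in (8) are uniformly bounded. Also, a change of $\delta$ in total variation changes the conditional entropy by $O(\delta KN+1)$, regardless of the size of the conditioning alphabet [23]. Therefore (8) is at most

$$
KN\Delta+o(N)+O(N+\epsilon KN).
$$

Some fixed codebooks do at least as well, so $\Gamma\le\Delta+O(1/K+\epsilon)$. Let $K\to\infty$ and $\epsilon\to0$.

### C. Converse

Fix a code of length $n$. For each $t$, put

$$
V_t=(X^{t-1},Y^{t-1}),\qquad U_{e,t}=(W_e^t,B_e^{t-1}).
$$

Let $S_{i,t}$ be the rule that node $i$ follows at epoch $t$. It is determined by the node's private randomness, its past observations and its current keys.

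The mass function of $(V_t,(U_{e,t}),(S_{i,t}))$ is $\pi_X^{t-1}\prod_eP^t_{W_e}\prod_i\phi_i$. Here $\phi_i$ is the probability, over the private randomness of node $i$, that on receiving the listed observations it produces the listed symbols and outputs and then adopts the rule $s_i$. This factor depends only on $(s_i,u_{\ni i},v)$, so Lemma 1 applies. Moreover, $X_t$ is independent of all these variables.

Let $\tau$ be uniform on $[n]$ and independent of everything else. Take $V=(\tau,V_\tau)$, and evaluate all other variables at time $\tau$. Their joint law has the form (3). By the chain rule for divergence, the objective in (4) equals the normalized divergence of the code.

To verify (5), let

$$
\Phi_t=H(W_e^tB_e^t\,|\,W^t_{>e}B^t_{>e}X^tY^t),\qquad \Phi_0=0.
$$

The current keys are independent of each other and of the past. Hence

$$
H(U_e|U_{>e}V)=H(W_e)+\frac1n\sum_{t=1}^n\Phi_{t-1},
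$$

while

$$
H(U_eB_e|U_{>e}B_{>e}XYV)=\frac1n\sum_{t=1}^n\Phi_t.
$$

Thus (5) holds with slack $\Phi_n/n\ge0$, and $\Gamma\ge\Delta$. ∎

### D. Proof of Lemma 2

We use two standard facts about finite random variables.

*Soft covering* [4, Sec. VII]. Let $R>I(U;Z|A)$. Draw $A^N$ i.i.d., and then draw $2^{\lceil NR\rceil}$ words independently from $P^N_{U|A}(\cdot|A^N)$. Feed $A^N$ and a uniformly chosen word into $P^N_{Z|AU}$. The expected total variation distance between the output law, given $A^N$ and the list of words, and $P^N_{Z|A}(\cdot|A^N)$ tends to zero.

*Privacy amplification* [22, Theorem 1]. Let $(A^N,Z^N)$ be i.i.d., let $R<H(A|Z)$, and let $\phi$ be an independent uniformly random map to $\lfloor NR\rfloor$ bits. Then the law of $(\phi,Z^N,\phi(A^N))$ is close to $P_\phi P_Z^N\times\mathrm{Unif}$.

List the groups as $e_1,\dots,e_k$ in order of nonincreasing size. In experiment $j$, the words of $e_1,\dots,e_j$ are read from the codebook, and those of the other groups are drawn afresh from the kernels in (3). Let $Q_j$ be the law of $(\mathsf C,X^N,Y^N,M'_{e_1},\dots,M'_{e_j})$ in this experiment. Then $Q_k$ is the law in the lemma, and $Q_0=P_{\mathsf C}P^N_{XY|V}$. It suffices to show that $Q_j$ is close to $Q_{j-1}\times\mathrm{Unif}$.

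Write $e=e_j$, and use the subscript $-$ for the groups $e_1,\dots,e_{j-1}$. These include every group strictly containing $e$, and none contained in $e$. The two applications of Lemma 1 in Section II give $P_{U_e|U_-V}=P_{U_e|U_{>e}V}$ and

$$
\begin{aligned}
I(U_e;B_-XY|U_-V)&=I_e,\\
H(B_e|U_eU_-B_-XYV)&=H(B_e|U_{\ge e}B_{>e}XYV).
\end{aligned} \tag{9}
$$

In experiment $j$, averaged over the codebook, the letters are i.i.d. with the single-letter law. Given $(V^N,U_-^N,U_e^N)$, the triple $(B^N,X^N,Y^N)$ is independent of $\mathsf C$. The keys are independent of all these variables. By (7), (9) and privacy amplification, $M'_e$ is therefore close to being uniform and independent of $(\mathsf C,B_-^N,W_-^N,X^N,Y^N)$. This is trivially true if $M'_e$ has length zero.

Now condition on $\mathsf C$ and the seeds $M_-$. In experiment $j$, the triple $(B_-^N,X^N,Y^N)$ is the output of $P^N_{B_-XY|U_eU_-V}$ when $U_e^N$ is chosen uniformly among the words indexed by $M_e$. In experiment $j-1$, its law is $P^N_{B_-XY|U_-V}$. By (9) and soft covering, the laws of $(\mathsf C,B_-^N,W_-^N,X^N,Y^N)$ in the two experiments are close. Since $M'_-$ is a function of this tuple, the claim follows. ∎

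## Appendix B: Proof of Theorem 3

### A. Construction

A *test* consists of a nonempty finite set $\Sigma$, a ball $G$ of radius at least one about the identity $1$ in the free group on $\Sigma$, and a family $\mathcal A$ of subsets of $G$. A *finite action* assigns to each $s\in\Sigma$ a permutation $\alpha_s$ of a nonempty finite set. It extends to words by $\alpha_{gh}=\alpha_g\alpha_h$. A point $v$ is *accepted* if

$$
\{g\in G:\alpha_g(v)=v\}\in\mathcal A.
$$

**Lemma 3** ([14], [15]). *From a Turing machine $\mathsf M$ one can compute a test with the following properties. If $\mathsf M$ halts, some finite action has all its points accepted. If $\mathsf M$ does not halt, the accepted fraction is bounded away from $1$ over all finite actions.*

This is [15, Theorem 1.1] combined with the reduction from tailored games to subgroup tests, which is the second main result of [14]. In the terminology of [14], $G$ contains the words of all challenges, and $\mathcal A$ consists of the sets that pass every challenge of positive probability.

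We add a set $\{1,s\}$, with $s\in\Sigma$, to $\mathcal A$. This accepts no new point, because a point fixed by $s$ is also fixed by $s^{-1}$. Below, constants depend only on the test and on $\mathcal F$.

The idea of the construction is as follows. Alice sends Bob rows of long random strings, and Bob forwards one string from each row. In most rows his source dictates which one, and Alice never learns the choice. The target asks Alice and Bob to output a second array with equally many random bits. Charles must output one string from each of its rows, subject to parity checks on the indices. No entropy can be wasted, so the second array must behave like a rearrangement of the first across time. The checks force this rearrangement to be an action that passes the test. Rare audits ensure that the links are used in this way.

**Tables and sheets.** Let $\mathcal J=\Sigma\times\{+,-\}$, with elements written $s+$ and $s-$. Let $\mathcal Q$ be a set of $|G|$ *colors*, disjoint from $\mathcal J$. The set of *roles* is $\mathcal R=G\times(\mathcal J\cup\mathcal Q)$. Assign to the roles distinct powers of two $K_\rho\ge4$.

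Let $\mathcal P$ be the set of pairs $[s,g]$ with $s\in\Sigma$ and $g,sg\in G$. By symmetry, each $s$ occurs in the same number $\lambda$ of pairs.

A *table* consists of:

- a color;
- for each $\rho\in\mathcal R$, a *role row* of $K_\rho$ strings of $L$ bits, indexed by $\mathbb Z_{K_\rho}$;
- for each $s\in\Sigma$, an *edge row* of two strings of $\lambda L$ bits, indexed by $\mathbb Z_2$.

A *sheet* has role rows of the same shapes and, for each $[s,g]\in\mathcal P$, an edge row of two strings of $L$ bits. It has no color.

A *selection* $d$ chooses one index in each row. For a table or sheet $A$, let $A[d]$ be the concatenation of the chosen strings. For tables and sheets alike, the strings contain $aL$ bits in total and a selection picks $bL$ bits, where

$$
a=\sum_\rho K_\rho+2|\mathcal P|,\qquad b=|\mathcal R|+|\mathcal P|.
$$

The *sign* of an index $c$ is $\operatorname{sgn}c=(-1)^c$.

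Alice's link alphabet is the set $\mathcal T$ of tables. Bob's link alphabet is $\{0,1\}^{bL}$.

**Legal selections.** Let $C$ consist of independent uniform variables $\zeta_j\in\{\pm1\}$ for $j\in\mathcal J$, and $\xi_\rho\in\mathbb Z_{K_\rho}$ for $\rho\in\mathcal R$. Its alphabet $\mathcal C$ does not depend on $L$.

Given a color $\kappa$, prescribe signs for the roles as follows.

- Each role $(g,j)$ with $j\in\mathcal J$ has sign $\zeta_j$.
- Each role $(g,\kappa)$ has sign $\prod_j\zeta_j$.
- The other roles have no prescribed sign.

Let $c_\rho(C,\kappa)$ be whichever of $\xi_\rho$ and $\xi_\rho+1$ has the prescribed sign, or $\xi_\rho$ if none is prescribed. Each $c_\rho$ is uniform, and these indices are conditionally independent given $(\zeta_j)$.

A selection for a table of color $\kappa$ is *legal* for $C$ if it chooses $c_\rho(C,\kappa)$ in every role row $\rho$. Its choices in the edge rows are unrestricted.

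**Valid pairs.** A pair $(\theta,d')$, with $\theta\in\mathcal Q^G$ and $d'$ a selection for a sheet, is *valid* if:

- **(V1)** $\{g:\theta_g=\theta_1\}\in\mathcal A$;
- **(V2)** $\operatorname{sgn}d'_{(g,\theta_g)}\prod_{j\in\mathcal J}\operatorname{sgn}d'_{(g,j)}=1$ for every $g\in G$;
- **(V3)** $\operatorname{sgn}d'_{(g,j)}=\operatorname{sgn}d'_{(1,j)}$ for every $j\in\mathcal J$, whenever $\theta_g=\theta_1$;
- **(V4)** $\operatorname{sgn}d'_{[s,g]}=\operatorname{sgn}d'_{(g,s+)}\cdot\operatorname{sgn}d'_{(sg,s-)}$ for every $[s,g]\in\mathcal P$.

The number $Z$ of valid pairs does not depend on $L$. It is positive because $\{1,s\}\in\mathcal A$.

**Source.** Draw independently $C$, a uniform table $\hat A$ called the *command*, and a *mode* $\mu\in\{0,1,2\}$ with probabilities $1-2/L$, $1/L$, $1/L$. Modes 1 and 2 are *audits*.

- Alice observes $\hat A$ in an audit, and a blank otherwise.
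- Bob observes $C$ and whether $\mu=1$.
- Charles observes whether $\mu=2$.

Each possible source symbol belonging to an audit has probability $p=1/(L|\mathcal T||\mathcal C|)$.

**Target.** Alice outputs a sheet $T$ and a vector $\theta\in\mathcal Q^G$. Bob outputs either a table, or a sheet together with a selection. Charles outputs $bL$ bits. The joint output is *good* in the following cases.

- In mode 0: Bob outputs $(T,d')$ with $(\theta,d')$ valid, and Charles outputs $T[d']$.
- In mode 1: Bob outputs $\hat A$.
- In mode 2: Charles outputs $\hat A[d]$ for some selection $d$ that is legal for $C$.

Set

$$
\pi_{Y|X}(\cdot|x)=(1-\delta)\,\mathrm{Unif}(\text{good outputs for }x)+\delta\,\mathrm{Unif}(\mathcal Y),
$$

with $\delta=2^{-L}$ in mode 0 and $\delta=2^{-L/p}$ in audits. For source symbols of probability zero, use the uniform distribution. The instance is rational, its target is strictly positive, and $\log|\mathcal Y|=O(L)$.

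### B. Upper Bound

Suppose that an action $\alpha$ on a finite set $\Omega$ has all its points accepted. Join $v$ to $\alpha_g(v)$ whenever $g\in G$ and the two points differ. This graph has degree less than $|G|$, so it has a proper coloring $\kappa:\Omega\to\mathcal Q$. Divide time into blocks whose epochs are indexed by $\Omega$.

At epoch $v$ of a block, Alice sends the command if she has one. Otherwise she sends a table of color $\kappa(v)$ filled with fresh uniform bits.

Bob forwards the strings of a legal selection. In edge row $s$ he chooses the index of sign $\zeta_{s+}(v)\,\zeta_{s-}(\alpha_s(v))$, where the $\zeta$'s are those he observed at the indicated epochs of the preceding block. In the first block he chooses index 0.

In mode 1 Bob outputs the symbol he has just received, and in mode 2 Charles does so. Hence the output of every audit is good.

The remaining outputs are constant in the first two blocks. For epoch $v$ of block $k+2$, the sheet $T$ is assembled as follows.

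- Each role row $(g,\cdot)$ is copied from the same row of the table sent at epoch $\alpha_g(v)$ of block $k$.
- Split both strings of a table's edge row $s$ into $\lambda$ parts, indexed by the pairs $[s,g]$. Row $[s,g]$ of $T$ is copied from part $[s,g]$ of the table sent at epoch $\alpha_g(v)$ of block $k+1$.

Each $\alpha_g$ is a permutation, so no table bit is copied twice. Alice outputs $T$ and $\theta_g=\kappa(\alpha_g(v))$. Bob outputs $T$ and the indices $d'$ that he chose in the copied rows. Charles outputs $T[d']$, all of which he has received.

Call an epoch after the first two blocks *clean* if neither it nor any epoch from which it copies is an audit. It fails to be clean with probability at most $2(2|G|+1)/L$.

In a clean epoch, $\theta_g=\theta_1$ if and only if $\alpha_g(v)=v$. Conditions (V1)–(V4) therefore hold by construction. Given $X^n$ and the earlier outputs, $T$ is uniform and determines the rest of the output.

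Expand the divergence by the chain rule. A clean epoch contributes at most $\log(2Z)$. Any other epoch contributes at most $L+\log|\mathcal Y|$, because audits never fail. Hence

$$
\Gamma_L\le\log(2Z)+\frac{2(2|G|+1)}{L}\big(L+\log|\mathcal Y|\big).
$$

The right side is bounded by an integer $c_{\mathsf M}$ that is computable from the test and depends on neither $L$ nor the action. This proves part 1).

### C. Lower Bound

Suppose that $\liminf_L\Gamma_L/L=0$. Along a sequence $L\to\infty$, choose codes of length $n=n(L)$ with divergence $D=o(nL)$. Here $o(n)$ means $n$ times a quantity that tends to zero with $1/L$. We construct actions on $[n]$ that accept all but $o(n)$ points. By Lemma 3, $\mathsf M$ must then halt, which proves part 2).

We may regard each node's private randomness as a random choice among its finitely many deterministic strategies.

**1) The audits.** For any event $E$, data processing gives $D(P\|Q)\ge P(E)\log(1/Q(E))-1$. Apply this to each term of the chain rule to obtain

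$$
L\,\mathbb E\#\{\text{bad outputs in mode }0\}+\frac Lp\,\mathbb E\#\{\text{bad outputs in audits}\}\le D+n. \tag{10}
$$

Given the private randomness, the keys and $X^{t-1}$, everything that happens at epoch $t$ is a function of $X_t$. Call the epoch *sound* if the output would be good for every possible audit value of $X_t$. An unsound epoch produces a bad audit with conditional probability at least $p$.

Call an epoch *regular* if it is sound, has mode 0, and has a good output. By (10), the expected number of irregular epochs is $o(n)$.

At epoch $t$, let $\phi_t$ map a command to the symbol Alice would send. Let $\psi_t$ map a received symbol to the output Charles would give in mode 2. In a sound epoch both maps are bijections:

- Bob's response in mode 1, for any fixed value of $C$, inverts $\phi_t:\mathcal T\to\mathcal T$.
- Commands whose strings are equal within each row force every possible output of Charles. So $\psi_t:\{0,1\}^{bL}\to\{0,1\}^{bL}$ is onto.

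If $\phi_t$ is bijective, let $A_t$ be the preimage of the symbol Alice actually sends. Otherwise let $A_t$ be a fixed table. In either case, $A_t$ is determined by Alice's own information.

In a regular epoch, Bob sees exactly what he would see in mode 2 with command $A_t$. The symbol he sends is therefore

$$
\psi_t^{-1}\big(A_t[d_t]\big) \tag{11}
$$

for some selection $d_t$ legal for $C_t$. Take the first such selection in a fixed order, and let $d'_t$ be the selection in Bob's output. In an irregular epoch, let $d_t$ be the first legal selection and let $d'_t$ be a fixed selection.

**2) Selection events.** Let $\omega$ comprise all the underlying randomness except $C^n$. Alice hears no messages. So $\omega$ determines the tables $A_t$, their colors $\kappa_t$, and her outputs $(T_t,\theta_t)$. Given $\omega$, the sequence $C^n$ is uniform, and all selections are functions of it.

A *cell* is a place for a string in one of the $n$ tables or $n$ sheets. For fixed $\omega$, let $F_x\subseteq\mathcal C^n$ be the event that cell $x$ is selected. Give it the weight

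$$
w_x=\begin{cases}1&\text{in a role row of a table},\\ \lambda&\text{in an edge row of a table},\\ -1&\text{in a sheet}.\end{cases}
$$

Then $\sum_x|w_x|=2an$.

The *distance* between events is $\Pr(F\triangle E)$. For $0<\Pr(E)<1$ and $0<\eta<1$, define

$$
\operatorname{sim}_\eta(F,E)=\Big(1-\frac{\Pr(F^c|E)+\Pr(F|E^c)}{\eta}\Big)^+.
$$

This equals 1 if $F=E$, and it vanishes unless the distance is less than $\eta$. It is unchanged when both events are complemented.

The next lemma, proved in Appendix B-D, says that the tables and the sheets have nearly the same selection events.

**Lemma 4.** *For each $L$ in the sequence, one can fix $\omega$ so that the following hold. The conditional expected number of irregular epochs is $o(n)$. For all fixed $q,\eta\in(0,1)$,*

$$
\sum_i\Big|\sum_xw_x\operatorname{sim}_\eta(F_x,E_i)\Big|=o(n), \tag{12}
$$

*uniformly over families $(E_i)$ of mutually independent events in $\mathcal C^n$, each of probability $q$.*

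Fix this $\omega$, and let $\eta>0$ be a sufficiently small constant. We repeatedly use the following observation: a nonempty event that depends on at most $k$ coordinates of $C^n$ has probability at least $|\mathcal C|^{-k}$. Thus a relation that involves boundedly many coordinates and fails with probability $O(\eta)$ holds identically.

**3) Role rows.** The selection events of the role cells of the tables are

$$
E_{v,\rho,c}=\{c_\rho(C_v,\kappa_v)=c\},\qquad v\in[n].
$$

Call these *basic* events. They have probabilities $1/K_\rho\le1/4$. They are pairwise distinct, so any two are at distance greater than $2\eta$.

For each $(\rho,c)$, apply (12) to the independent family $(E_{v,\rho,c})_v$ and to the family of complements, and subtract. The two cells of an edge row have complementary events and equal weights, so their contributions cancel. We obtain

$$
\sum_{E\text{ basic}}\Big|1-\sum_y\operatorname{sim}_\eta(F_y,E)+\sum_y\operatorname{sim}_\eta(F_y,E^c)\Big|=o(n),
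$$

where $y$ ranges over the role cells of the sheets.

Hence all but $o(n)$ basic events are within distance $\eta$ of some $F_y$. Different basic events require different cells $y$, and there are as many such cells as basic events. So all but $o(n)$ role cells of the sheets are matched, injectively, to basic events within distance $\eta$.

Call $t$ *typical* if all role cells of sheet $t$ are matched and epoch $t$ is irregular with probability at most $\eta$. All but $o(n)$ epochs are typical.

Consider row $\rho$ of a typical sheet. Its selection events partition $\mathcal C^n$. Their $K_\rho$ matched basic events form a partition up to probability $O(\eta)$, and hence exactly.

Basic events from different table rows are disjoint only when they prescribe opposite values for the same sign variable at the same epoch. So a partition into basic events consists either of one whole row, or of the even half of one row and the odd half of another. The second possibility would make $K_\rho$ the average of two distinct powers of two, which is impossible. The partition is therefore a whole row, and its size shows that its role is $\rho$.

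Write $\sigma_\rho(t)$ for the epoch of that row. Each $\sigma_\rho$ is injective on typical epochs. With $v=\sigma_\rho(t)$, the index $d'_{t,\rho}$ agrees, with probability $1-O(\eta)$, with a fixed permutation applied to $c_\rho(C_v,\kappa_v)$. Consequently

$$
\Pr\{\operatorname{sgn}d'_{t,\rho}\ne f_{t,\rho}\}=O(\eta), \tag{13}
$$

where $f_{t,\rho}$ is a $\pm1$-valued function of $c_\rho(C_v,\kappa_v)$ with mean zero.

**4) Colors.** For typical $t$, condition (V1) holds for $\theta_t$. By (13), conditions (V2) and (V3) hold identically when the signs are replaced by the functions $f_{t,\rho}$.

Fix $g$, and consider the $|\mathcal J|+1$ table indices on which the factors in (V2) depend. Every proper subfamily of $\{\zeta_j\}_{j\in\mathcal J}\cup\{\prod_j\zeta_j\}$ is independent. So these indices are mutually independent unless they all come from one epoch whose color is $\theta_{t,g}$. If they were independent, the product in (V2) would have mean zero. They therefore come from a single epoch, which we call $\sigma_g(t)$, and

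$$
\kappa_{\sigma_g(t)}=\theta_{t,g}.
$$

If $\theta_{t,g}\ne\theta_{t,1}$, it follows that $\sigma_g(t)\ne\sigma_1(t)$. If $\theta_{t,g}=\theta_{t,1}$, then (V3) gives $f_{t,(g,j)}=f_{t,(1,j)}$, which forces $\sigma_g(t)=\sigma_1(t)$. Together with (V1), this shows that

$$
\{g\in G:\sigma_g(t)=\sigma_1(t)\}\in\mathcal A. \tag{14}
$$

**5) Edge rows.** For typical $t$ and $[s,g]\in\mathcal P$, put

$$
E'_{t,s,g}=\{f_{t,(g,s+)}\,f_{t,(sg,s-)}=1\},
$$

and call $(s,\sigma_g(t),\sigma_{sg}(t))$ the *arc* of this event.

The collections $(\zeta_j,(\xi_{(g,j)})_{g\in G})$ observed at epoch $v$ are independent as $(v,j)$ varies. The product defining $E'_{t,s,g}$ is a product of mean-zero functions of two different such collections, and its arc specifies which two. Hence each of these events has probability $1/2$. For different arcs the products are orthogonal, so the events are at distance exactly $1/2$.

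By (V4) and (13), $E'_{t,s,g}$ is within distance $O(\eta)$ of the selection event of a sheet cell. That cell has $\operatorname{sim}_{1/4}$ at least $1/2$ with it.

Each $E'_{t,s,g}$ depends on at most two coordinates of $C^n$, and each coordinate is involved in at most $2|\mathcal P|$ of these events. They can therefore be split into boundedly many independent families. Apply (12), with $\operatorname{sim}_{1/4}$, to each family. It follows that all but $o(n)$ of the events are at distance less than $1/4$ from the selection event of some table cell.

That selection event has probability greater than $1/4$, so the cell lies in an edge row. Say that this row *serves* the arc. A row cannot serve two arcs, since their events would then be at distance different from $1/2$. So at most $|\Sigma|n$ arcs are served.

Call the arcs $(s,\sigma_1(t),\sigma_s(t))$, which correspond to $g=1$, *principal*. They are distinct for distinct $(s,t)$, and $|\Sigma|n-o(n)$ of them are served. Hence only $o(n)$ other arcs are served. Each arc arises from at most $|G|$ triples $(t,s,g)$. We conclude that, for all but $o(n)$ epochs $t$, every arc arising from $t$ is principal.

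**6) The action.** For each $s\in\Sigma$, extend the partial injection $\sigma_1(t)\mapsto\sigma_s(t)$ to a permutation $\alpha_s$ of $[n]$. If every arc arising from $t$ is principal, then

$$
\sigma_{sg}(t)=\alpha_s(\sigma_g(t))\qquad\text{for all }[s,g]\in\mathcal P.
$$

The edges joining $g$ to $sg$ connect the ball $G$. Induction on word length therefore gives $\sigma_g(t)=\alpha_g(\sigma_1(t))$ for all $g\in G$. By (14), the point $\sigma_1(t)$ is accepted. Since $\sigma_1$ is injective, $n-o(n)$ points are accepted. ∎

### D. Proof of Lemma 4

In this proof $\omega$ is again random, until it is fixed in step 3.

**1) Entropy of one run.** Let $\omega_0$ be the private randomness of Bob and Charles. Let $J$ record:

- the modes, the keys and $C^n$;
- all the $\kappa_t$, $\theta_t$, $d_t$ and $d'_t$;
- the set of irregular epochs, and both messages and all outputs at those epochs.

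Then $H(J)\le O(n)+O(L)\cdot o(n)=o(nL)$.

Given $(\omega_0,J)$, the following two statements hold.

(a) *$A^n$ determines $T^n$.* Simulate Bob one epoch at a time. In a regular epoch his response map for mode 1 is $\phi_t^{-1}$, so $A_t$ determines the symbol he receives. His output then contains $T_t$. For irregular epochs, the necessary data are in $J$.

(b) *$(A_t[d_t])_t$ determines $(T_t[d'_t])_t$.* Simulate Charles in the same way, using (11).

In mode 0, every output has target probability at most $2^{-aL}$. Hence

$$
H(Y^n|X^n)\ge(1-2/L)\,anL-D.
$$

The pair $(T^n,J)$ determines $Y^n$, and $T^n$ is independent of $\omega_0$. Therefore

$$
H(T^n|\omega_0)\ge anL-o(nL). \tag{15}
$$

**2) Coupled runs.** Fix $k\ge2$. For each $\omega$, choose any coupling $\nu_\omega$ of $k$ uniform distributions on $\mathcal C^n$. Run the code $k$ times, with the same $\omega$ and with these coupled values of $C^n$. Each run has the original distribution, and all the runs share $A^n$ and $T^n$.

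Let $J_l$ be the record of run $l$, and put $\mathcal E=(\omega_0,J_1,\dots,J_k)$. By (15) and (a),

$$
H(A^n|\mathcal E)\ge H(T^n|\mathcal E)\ge anL-o(nL).
$$

Given $\mathcal E$, each of $A^n$ and $T^n$ is specified by $anL$ bits. So for any set $P$ of bit positions determined by $\mathcal E$,

$$
\mathbb E|P|-o(nL)\le H(A_P|\mathcal E)\le\mathbb E|P|, \tag{16}
$$

and the same holds for $T$. For the lower bound, subtract from $H(A^n|\mathcal E)$ the entropy of the complementary positions, which is at most $anL-\mathbb E|P|$.

Let $P_l$ and $P'_l$ be the bit positions selected in the tables and in the sheets in run $l$. Both sets have size $bnL$. By (b), $T_{P'_l}$ is a function of $(A_{P_l},\mathcal E)$. By (16), it follows that

$$
H(A_{P_l}|T_{P'_l},\mathcal E)=H(A_{P_l}|\mathcal E)-H(T_{P'_l}|\mathcal E)=o(nL).
$$

Thus, for every nonempty $I\subseteq[k]$, the table bits in $\bigcup_{l\in I}P_l$ and the sheet bits in $\bigcup_{l\in I}P'_l$ have the same entropy given $\mathcal E$, up to $o(nL)$. By (16), these unions have the same expected size, up to $o(nL)$. Inclusion–exclusion now gives

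$$
\mathbb E\Big|\bigcap_{l=1}^kP_l\Big|-\mathbb E\Big|\bigcap_{l=1}^kP'_l\Big|=o(nL). \tag{17}
$$

All these error terms are uniform in the choice of couplings.

**3) Choice of $\omega$.** For a coupling $\nu$ of $k$ uniform distributions, put

$$
\Psi_\omega(\nu)=\sum_xw_x\,\nu(F_x\times\dots\times F_x).
$$

Equation (17) says that $\mathbb E\,\Psi_\omega(\nu_\omega)=o(n)$. Define

$$
\operatorname{osc}_k(\omega)=\max_\nu\Psi_\omega(\nu)-\min_\nu\Psi_\omega(\nu).
$$

Taking $\nu_\omega$ first to be a maximizer and then a minimizer gives $\mathbb E\operatorname{osc}_k=o(n)$. Since $0\le\operatorname{osc}_k\le4an$, dominated convergence yields

$$
\mathbb E\sum_{k\ge2}2^{-k}\operatorname{osc}_k=o(n).
$$

Add to this sum the conditional expected number of irregular epochs, and fix $\omega$ at which the total is at most its mean. The first assertion of the lemma then holds, and $\operatorname{osc}_k(\omega)=o(n)$ for every fixed $k$.

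**4) Choice of couplings.** Let the $E_i$ be independent events of probability $q$. Put $\chi_i=\mathbf 1_{E_i}-q$, and $\chi_I=\prod_{i\in I}\chi_i$ for sets $I$ of indices. Under the uniform measure the $\chi_I$ are orthogonal and have norm at most one. So, for every event $F$,

$$
\sum_I\langle\mathbf 1_F,\chi_I\rangle^2\le1. \tag{18}
$$

Fix $k\ge2$ and $0<\epsilon<1$. Let

$$
m_i=\sum_xw_x\langle\mathbf 1_{F_x},\chi_i\rangle^k,
$$

and choose $\epsilon_i=\pm\epsilon$ with $\epsilon_im_i\ge0$. Let $\nu$ have the density

$$
(z_1,\dots,z_k)\longmapsto\prod_i\Big(1+\epsilon_i\prod_{l=1}^k\chi_i(z_l)\Big)
$$

with respect to the uniform measure on $(\mathcal C^n)^k$. This density is positive. Integrating out any one $z_l$ leaves the constant 1, so $\nu$ is a coupling of uniform distributions.

Expanding the product gives

$$
\nu(F\times\dots\times F)=\sum_I\Big(\prod_{i\in I}\epsilon_i\Big)\langle\mathbf 1_F,\chi_I\rangle^k.
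$$

The term $I=\emptyset$ is the value under the independent coupling. By (18), the terms with $|I|\ge2$ total at most $\epsilon^2$ in absolute value. Multiplying by the weights and summing over cells, we obtain

$$
\epsilon\sum_i|m_i|\le\operatorname{osc}_k(\omega)+2an\epsilon^2.
$$

Since $\epsilon$ is arbitrary, for every fixed $k\ge2$ we have

$$
\sum_i\Big|\sum_xw_x\langle\mathbf 1_{F_x},\chi_i\rangle^k\Big|=o(n), \tag{19}
$$

uniformly over the families $(E_i)$.

**5) Polynomial approximation.** We have

$$
\langle\mathbf 1_F,\chi_i\rangle=q(1-q)\big(1-\Pr(F^c|E_i)-\Pr(F|E_i^c)\big).
$$

Hence $\operatorname{sim}_\eta(F,E_i)=\varphi(\langle\mathbf 1_F,\chi_i\rangle)$ for a continuous function $\varphi$ on $[-1,1]$ that depends only on $q,\eta$ and vanishes near zero.

For any $\epsilon>0$, the Weierstrass theorem gives a polynomial $R$ with $|\varphi(z)-z^2R(z)|\le\epsilon z^2$ on $[-1,1]$. By (19), the polynomial $z^2R(z)$ contributes $o(n)$ to the left side of (12). By (18), the approximation error contributes at most $2an\epsilon$. Since $\epsilon$ is arbitrary, (12) follows. ∎
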